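\documentclass[10pt,bibliography=totocnumbered]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=20mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Jump Semigroups without Atoms have Infinite Dimension}
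\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a symmetric Markov generator of pure jump type can satisfy the Bakry-\'Emery inequality $CD(\kappa,N)$ with finite $N$ only if its transition probabilities have an atom at the starting point. No regularity, scaling or translation invariance is assumed. Consequently, every non-integrable jump density on a non-atomic space leads to infinite dimension, and a symmetric pure jump L\'evy generator has finite dimension if and only if its L\'evy measure is finite. An infinite jump rate alone is not enough: we construct a reversible chain with only instantaneous states which satisfies $CD(1,5)$.
\end{abstract}

\section{Introduction}

The Gamma calculus of Bakry and \'Emery \cite{BE85,BGL14} attaches a curvature and a dimension to a Markov generator $\cL$, whether it is local or not. Starting from
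\[
\Gamma(u,v)=\tfrac12\big(\cL(uv)-u\cL v-v\cL u\big),\qquad \Gamma(u)=\Gamma(u,u),\qquad \Gamma_2(u)=\tfrac12\cL\Gamma(u)-\Gamma(u,\cL u),
\]
one considers the curvature-dimension inequality $CD(\kappa,N)$,
\begin{equation}\label{eq:BE}
\Gamma_2(u)\ge\kappa\Gamma(u)+\frac1N(\cL u)^2 .
\end{equation}
For diffusions, finiteness of $N$ is what gives access to Li-Yau and Harnack inequalities. This led Garofalo \cite[(20.14)]{Gar19} to ask whether the fractional Laplacian $-(-\Delta)^{\beta/2}$, $0<\beta<2$, on $\R^d$ satisfies $CD(0,N)$ with a finite $N$.

Spener, Weber and Zacher \cite{SWZ20} proved that it violates $CD(\kappa,N)$ for every $\kappa\in\R$ and every finite $N$. In \cite{SWZ19} they obtained positive and negative results for convolution operators on $\mathbb Z$. Non-local Li-Yau inequalities were later derived by other means \cite{WZ23,KWZ24}; see the survey \cite{Zac26}. More recently, Fontes \cite{Fon26} studied $CD(\kappa,\infty)$ for the fractional Laplacian, and Caselli and Gennaioli \cite{CG26} found a fractional Bochner formula on manifolds.

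The counterexamples in \cite{SWZ20} are truncations of $|x|^{\beta-\varepsilon}$. Their analysis rests on the homogeneity of the kernel and on a formula for $\Gamma_2$ which comes from translation invariance. Is infinite dimension a feature of this particular operator, or is it shared by all jump operators with a singular kernel? We answer this question for arbitrary symmetric jump kernels on arbitrary state spaces.

Let $E$ be a standard Borel space with a $\sigma$-finite measure $\mu$. Let $k(x,\diff y)$ be a countable sum of finite kernels on $E$ such that $k(x,\{x\})=0$ and the measure $J(\diff x,\diff y)=\mu(\diff x)k(x,\diff y)$ is symmetric. Put
\begin{equation}\label{eq:Gamma}
\Gamma(u,v)(x)=\frac12\int_E\big(u(y)-u(x)\big)\big(v(y)-v(x)\big)\,k(x,\diff y),\qquad \cE(u,v)=\int_E\Gamma(u,v)\diff\mu .
\end{equation}
Let $\cF\subset L^2(\mu)$ be any domain on which $\cE$ is a Dirichlet form \cite{FOT11}, not necessarily a regular one. We call the associated self-adjoint operator $\cL\le0$ a \emph{pure jump generator}. We denote by $P_t=e^{t\cL}$ its semigroup and by $p_t(x,\diff y)$ a sub-Markovian kernel representing $P_t$.

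In this generality \eqref{eq:BE} has to be read in the usual weak sense, cf.\ \cite{AGS15}. We also let the dimension vary from point to point. Given $\kappa\in\R$ and a measurable $N\colon E\to(0,\infty]$, we say that $\cL$ satisfies $CD(\kappa,N)$ if
\begin{equation}\label{eq:weak}
\int_E\Big(\frac12\Gamma(u)\cL\varphi-\varphi\,\Gamma(u,\cL u)\Big)\diff\mu\ge\int_E\varphi\Big(\kappa\Gamma(u)+\frac1N(\cL u)^2\Big)\diff\mu
\end{equation}
for all $u\in D(\cL)$ with $\cL u\in\cF$ and all \emph{admissible} $\varphi$, that is, $0\le\varphi\in D(\cL)$ with $\varphi,\cL\varphi\in L^\infty$. If \eqref{eq:BE} holds a.e.\ on a core of $(-\cL)^{3/2}$ whose elements satisfy $\Gamma(u)\in D(\cL)$, then \eqref{eq:weak} follows by approximation. Thus a failure of \eqref{eq:weak} yields counterexamples to \eqref{eq:BE} in every such core.

Our main result says that, in finite dimension, the process is very likely to be found exactly at its starting point after a short time.

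\begin{theorem}\label{thm:main}
Let $\cL$ be a pure jump generator which satisfies $CD(\kappa,N)$ for some $\kappa\in\R$ and some measurable $N\colon E\to(0,\infty]$.
\begin{itemize}
\item[(i)] For every set $B\subset\{N<\infty\}$ of finite measure,
\[
\lim_{t\to0}\int_B\big(1-p_t(x,\{x\})\big)\,\mu(\diff x)=0 .
\]
In particular, if $p_t(x,\{x\})=0$ a.e.\ for each $t>0$, then $N=\infty$ a.e.
\item[(ii)] If $\sup_{x,y}k(x,\{y\})<\infty$, then $k(x,E)<\infty$ for a.e.\ $x\in\{N<\infty\}$.
\end{itemize}
\end{theorem}

Let us say that $\cL$ has \emph{infinite dimension} if $CD(\kappa,N)$ fails for every $\kappa\in\R$ and every a.e.\ finite $N$.

\begin{corol}\label{cor:main}
\begin{itemize}
\item[(a)] Let $\cL$ be a pure jump generator with $k(x,\diff y)=j(x,y)\mu(\diff y)$, where $\mu$ has no atoms. If $\int j(x,y)\mu(\diff y)=\infty$ on a set of positive measure, then $\cL$ has infinite dimension.
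\item[(b)] Let $\mathcal G$ generate a conservative $\mu$-symmetric Markov semigroup whose (jointly measurable) transition function satisfies $q_s(x,\{x\})=0$ for all $s>0$ and $x\in E$. Then $-(-\mathcal G)^{\beta/2}$ has infinite dimension for all $\beta\in(0,2)$.
\item[(c)] Let $\nu$ be a symmetric L\'evy measure on $\R^d\setminus\{0\}$ and
\[
\cL u(x)=\frac12\int\big(u(x+h)-2u(x)+u(x-h)\big)\,\nu(\diff h).
\]
There are constants $\kappa\in\R$ and $N\in(0,\infty)$ such that \eqref{eq:BE} holds pointwise for all $u\in\mathcal C_c^\infty(\R^d)$ if and only if $\nu$ is finite.
\end{itemize}
\end{corol}

Part (a) covers regional fractional Laplacians on open sets, stable-like kernels with measurable coefficients and variable order, and kernels of order zero such as $|x-y|^{-d}\one_{\{|x-y|<1\}}$. Part (b) covers the fractional Laplacian on every stochastically complete Riemannian manifold, on Carnot groups and on the Sierpi\'nski gasket. The case $\nu(\diff h)=c|h|^{-d-\beta}\diff h$ of (c) is the failure of $CD(\kappa,N)$ proved in \cite{SWZ20}; see Remark \ref{rem:balls} for the formulation on balls given there.

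Corollary \ref{cor:main} suggests that an infinite jump rate $k(x,E)$ should always force infinite dimension. This is false, and the assumption on the atoms of $k$ in Theorem \ref{thm:main}(ii) cannot be removed.

\begin{theorem}\label{thm:example}
For all constants $\kappa\in\R$ and $N>4$ there is a pure jump generator on a countable probability space which satisfies $CD(\kappa,N)$ although $k(x,E)=\infty$ for every $x\in E$.
\end{theorem}

The proof of Theorem \ref{thm:main} uses no explicit counterexamples. In Section \ref{sec:gamma} we write $\Gamma_2+K\Gamma$ as the squared norm of an abstract Hessian $\sH u$ in a Hilbert space, so that finite dimension makes the trace $\sH u\mapsto\cL u$ bounded. This point of view, and the algebra of test functions behind it, are borrowed from the theory of diffusions \cite{Sav14,Gig18}. We then study the Leibniz defect $\sH(u^2)-2u\sH u$, whose trace is $2\Gamma(u)$. The key observation is that, for a pure jump generator, every fixed defect is asymptotically orthogonal to Hessians of highly oscillating functions. Hence the normalised defects of such functions tend weakly to zero, and so do their traces. A Littlewood-Paley decomposition then shows that bounded functions are uniformly small at high frequencies. Applying this to random signs produces the atom. Theorem \ref{thm:example} is obtained by warping the product chain of Blackwell \cite{Bla58}.

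\section{Gamma Calculus and Pure Jump Generators}\label{sec:gamma}

In this section and in Subsections \ref{sec:orth} and \ref{sec:unif}, $\cL$ is as in Theorem \ref{thm:main} and $B$ is a set of finite measure on which $N\le N_0<\infty$. With $K=\max\{-\kappa,0\}$, inequality \eqref{eq:weak} remains true if $\kappa$ is replaced by $-K$ and $1/N$ by $N_0^{-1}\one_B$. Integrals without a measure are taken with respect to $\mu$.

We write $\delta u(x,y)=u(y)-u(x)$. Both marginals of $J$ vanish on $\mu$-null sets, so $\delta u$ is well defined $J$-a.e. Let $\cF_b=\cF\cap L^\infty$ and $\cB=\R+\cF_b$. Then $\cB$ is an algebra which is stable under Lipschitz maps, $\cF_b$ is an ideal in it, and \eqref{eq:Gamma} defines $\Gamma$ and $\cE$ on $\cB$. We use the norms
\[
\|u\|_\cF^2=\|u\|_2^2+\cE(u),\qquad\|u\|_D^2=\|u\|_2^2+\|\cL u\|_2^2,\qquad\text{so that}\quad\|u\|_\cF^2\le2\|u\|_2\|u\|_D .
\]
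For $u,v,\varphi\in\cB$, expanding $\delta(uv)$ and using the symmetry of $J$ gives
\begin{align}
\Gamma(uv)&\le2\|u\|_\infty^2\Gamma(v)+2v^2\Gamma(u),\label{eq:prod}\\
\cE(u,v\varphi)&=\int\varphi\Gamma(u,v)+\int v\Gamma(u,\varphi),\label{eq:parts}\\
\cE(uv,\varphi)&=\cE(u,v\varphi)+\cE(v,u\varphi)-2\int\varphi\Gamma(u,v).\label{eq:carre}
\end{align}
Recall that $P_t$ is also a strongly continuous contraction semigroup on $L^1$, and put $M_s=\frac1s\int_0^sP_r\diff r$. If $0\le\psi\in L^2\cap L^\infty$, then $M_s\psi$ is admissible, with $\cL M_s\psi=(P_s\psi-\psi)/s$.

The first two lemmas are known for diffusions, see \cite[Section 4.7]{BGL14} and \cite{Sav14}. We include the proofs to show that locality plays no role.

\begin{lemma}\label{lem:gradient}
For $w\in L^2\cap L^\infty$ and $t>0$ we have $2te^{-2Kt}\,\Gamma(P_tw)\le\|w\|_\infty^2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible and $\Lambda(s)=\int P_s\varphi\,\Gamma(P_{t-s}w)$ for $0\le s<t$. As $P_s\varphi$ is admissible, \eqref{eq:weak} gives $\Lambda'\ge-2K\Lambda$. By \eqref{eq:carre}, the derivative of $s\mapsto\int P_s\varphi\,(P_{t-s}w)^2$ is $2\Lambda(s)$. Hence
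\[
\int\varphi P_t(w^2)\ge2te^{-2Kt}\int\varphi\,\Gamma(P_tw).
\]
Take $\varphi=M_s\psi$ and let $s\to0$.
\end{proof}

Our test functions are
\[
\cA=\{u\in D(\cL):\ u,\cL u\in\cF_b,\ \Gamma(u)\in L^\infty\},\qquad\cA_0=\{u\in\cA:\ \Gamma(\cL u)\in L^\infty\}.
\]
For $u,v\in\cA$ we define the integrable functions
\[
b(u,v)=K\Gamma(u,v)-\tfrac12\Gamma(u,\cL v)-\tfrac12\Gamma(\cL u,v),\qquad Q_s(u,v)=\frac{P_s\Gamma(u,v)-\Gamma(u,v)}{2s}+M_sb(u,v).
\]
Testing \eqref{eq:weak} with all $M_s\psi$ shows that
\begin{equation}\label{eq:Qs}
Q_s(u,u)\ge N_0^{-1}M_s\big(\one_B(\cL u)^2\big)\ge0\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:algebra}
If $u,v\in\cA$, then $\Gamma(u,v)\in\cF_b$, $uv\in\cA$ and $\cL(uv)=u\cL v+v\cL u+2\Gamma(u,v)$. Moreover,
\begin{equation}\label{eq:EGamma}
\cE(\Gamma(u))\le2\|\Gamma(u)\|_\infty\big(K\cE(u)+\cE(u)^{1/2}\cE(\cL u)^{1/2}\big).
\end{equation}
\end{lemma}

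\begin{proof}
Multiplying \eqref{eq:Qs} by $h=\Gamma(u)\in L^1\cap L^\infty$ and integrating gives
\[
\frac1s\int h(h-P_sh)\le2\|h\|_\infty\|b(u,u)\|_1.
\]
As $s\to0$ we obtain $h\in\cF$ and \eqref{eq:EGamma}. By polarisation $\Gamma(u,v)\in\cF_b$. The remaining claims follow from \eqref{eq:prod}, \eqref{eq:carre} and the density of $\cF_b$ in $\cF$.
\end{proof}

We can therefore test $\Gamma_2+K\Gamma$ against any $\varphi\in\cB$ by setting
\[
\gamma(u,v;\varphi)=-\frac12\cE\big(\Gamma(u,v),\varphi\big)+\int\varphi\,b(u,v),\qquad u,v\in\cA .
\]

\begin{lemma}\label{lem:positive}
For finitely many $u_i\in\cA$, $a_i\in\cB$ and for $0\le\varphi\in\cB$,
\[
\sum_{i,j}\gamma(u_i,u_j;\varphi a_ia_j)\ge\frac1{N_0}\int_B\varphi\Big(\sum_ia_i\cL u_i\Big)^2 .
\]
\end{lemma}

\begin{proof}
Applied to rational combinations of the $u_i$, \eqref{eq:Qs} shows that the matrix with entries
\[
Q_s(u_i,u_j)-N_0^{-1}M_s(\one_B\cL u_i\cL u_j)
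\]
is positive semidefinite a.e. We multiply by $\varphi a_ia_j$, sum, integrate and let $s\to0$. For $\psi\in\cF_b$ we have $\int\psi Q_s(u,v)\to\gamma(u,v;\psi)$, which settles the case $1\in\cF$.

If $1\notin\cF$, then $\varphi$ and $a_i$ have well-defined constant parts $c$ and $c_i$. Here $c\ge0$, since otherwise truncating $\varphi-c\ge|c|$ would give $1\in\cF$. Now $\varphi a_ia_j-cc_ic_j\in\cF_b$, and the constant parts contribute $c\int Q_s(u,u)$ with $u=\sum c_iu_i$. Since $\int P_s\Gamma(u)\le\int\Gamma(u)$, the upper limit of this contribution is at most $c\,\gamma(u,u;1)$.
\end{proof}

We write $a\sH u$ for the element $a\otimes u$ of $\cB\otimes\cA$. By Lemma \ref{lem:positive},
\[
\langle a\sH u,a'\sH v\rangle=\gamma(u,v;aa')
\]
defines a positive semidefinite bilinear form. Let $\cH$ be the Hilbert space obtained by factoring out its null space and completing, and let $\|\cdot\|$ be its norm. We have
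\begin{equation}\label{eq:Hnorm}
\|\sH u\|^2=\|\cL u\|_2^2+K\cE(u)\le(1+K)\|u\|_D^2 .
\end{equation}
Again by Lemma \ref{lem:positive}, each $a\in\cB$ acts on $\cH$ as a bounded self-adjoint operator, which is nonnegative if $a\ge0$. This gives the first of the following inequalities for finite sums, and the second follows by duality:
\begin{equation}\label{eq:CS}
\sum_j\|a_jX\|^2\le\Big\|\sum_ja_j^2\Big\|_\infty\|X\|^2,\qquad\Big\|\sum_ja_jX_j\Big\|^2\le\Big\|\sum_ja_j^2\Big\|_\infty\sum_j\|X_j\|^2 .
\end{equation}
Finally, the lemma shows that $\tr(a\sH u)=(a\cL u)|_B$ extends to a $\cB$-linear map
\begin{equation}\label{eq:trace}
\tr\colon\cH\to L^2(B),\qquad\|\tr X\|_{L^2(B)}\le\sqrt{N_0}\,\|X\| .
\end{equation}

The \emph{Leibniz defect} of $u,v\in\cA$ is
\[
\sR(u,v)=\sH(uv)-u\sH v-v\sH u .
\]
The next identity is our substitute for the chain rule.

\begin{lemma}\label{lem:identity}
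For $f,g\in\cA$ and $a\in\cF_b$,
\[
\langle\sR(f,f),a\sH g\rangle=\langle a\sH f,\sR(f,g)\rangle-2\int a\,\Gamma(\Gamma(f),g)+2\int a\,\Gamma\big(f,\Gamma(f,g)\big).
\]
\end{lemma}

\begin{proof}
We have $\delta(uv)=u(x)\delta v+v(x)\delta u+\delta u\,\delta v$. Therefore $T(u,v,w)=\Gamma(uv,w)+w\Gamma(u,v)$ is symmetric in $u,v,w\in\cF_b$. For $h\in\cF_b$ let $\cL h$ denote the functional $a\mapsto-\cE(h,a)$ on $\cF_b$. By \eqref{eq:carre}, the product rule $\cL(wh)=w\cL h+h\cL w+2\Gamma(w,h)$ holds for these functionals. For $u,v,w\in\cA$ the expression
\[
T'(u,v,w)=\cL T(u,v,w)-T(\cL u,v,w)-T(u,\cL v,w)-T(u,v,\cL w)
\]
is again symmetric. We insert $v\cL u+u\cL v=\cL(uv)-2\Gamma(u,v)$ and apply the product rule to $w\Gamma(u,v)$. This shows that the value of $\frac12T'+KT$ at $a$ is
\[
\gamma(uv,w;a)+\gamma(u,v;wa)+2\int a\,\Gamma\big(\Gamma(u,v),w\big).
\]
Equating the values for $(u,v,w)=(f,f,g)$ and $(f,g,f)$ gives the claim.
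\end{proof}

\begin{lemma}\label{lem:bounds}
Let $f\in\cA_0$. With constants independent of $g$,
\begin{itemize}
\item[(a)] $\|g\sH f\|\lesssim\|g\|_\cF$ for $g\in\cF_b$,
\item[(b)] $\|\sR(f,g)\|^2\lesssim\|g\|_\cF\|g\|_D$ for $g\in\cA$,
\item[(c)] $\|\Gamma(f,g)\|_2\lesssim\|g\|_\cF$ and $\|\Gamma(f,g)\|_\cF\lesssim\|g\|_D$ for $g\in\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m=1+\|\Gamma(f)\|_\infty$ and $v=2m-\Gamma(f)\in\cB$, so that $m\le v\le2m$. We use Picone's inequality
\[
(\delta g)^2-\delta v\,\delta(g^2/v)=v(x)v(y)\big(\delta(g/v)\big)^2\ge0.
\]
Since $\gamma(f,f;\cdot)$ is a positive functional and $b(f,f)$ is bounded,
\[
\|g\sH f\|^2\le2m\,\gamma(f,f;g^2/v)=m\,\cE(v,g^2/v)+2m\int\frac{g^2}{v}\,b(f,f)\le m\,\cE(g)+2\|b(f,f)\|_\infty\|g\|_2^2 .
\]

(b) Let $\varphi\in\{1,f,f^2\}$ and $u,v\in\cA$. By \eqref{eq:parts},
\begin{equation}\label{eq:parts2}
-\int\varphi\,\Gamma(u,\cL v)=\int\varphi\,\cL u\,\cL v+\int\cL v\,\Gamma(u,\varphi).
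\end{equation}
Moreover, $-\cE(\Gamma(u,v),\varphi)$ vanishes if $\varphi=1$ and equals $\int\Gamma(u,v)\cL\varphi$ otherwise. As $f,f^2\in\cA$, we obtain
\begin{equation}\label{eq:leading}
\Big|\gamma(u,v;\varphi)-\int\varphi\,\cL u\,\cL v\Big|\lesssim\|u\|_\cF\|v\|_D+\|v\|_\cF\|u\|_D .
\end{equation}
By \eqref{eq:prod} and Lemma \ref{lem:algebra} we have $\|fg\|_\cF+\|\cL(fg)-f\cL g\|_2\lesssim\|g\|_\cF$, and hence $\|fg\|_D\lesssim\|g\|_D$. Three applications of \eqref{eq:leading} yield
\begin{align*}
\|\sH(fg)-f\sH g\|^2&=\gamma(fg,fg;1)-2\gamma(fg,g;f)+\gamma(g,g;f^2)\\
&\le\|\cL(fg)-f\cL g\|_2^2+C\|g\|_\cF\|g\|_D\lesssim\|g\|_\cF\|g\|_D .
\end{align*}
Together with (a) this proves (b).

(c) Let $z=\Gamma(f,g)\in\cF_b$. The first bound follows from $z^2\le\Gamma(f)\Gamma(g)$. The definition of $\gamma(f,g;z)$ and \eqref{eq:parts2}, which also holds with $\varphi=z$, give
\[
\frac12\cE(z)=-\langle z\sH f,\sH g\rangle+K\|z\|_2^2-\frac12\int z\,\Gamma(\cL f,g)+\frac12\int\cL g\,\big(z\cL f+\Gamma(f,z)\big).
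\]
By (a), \eqref{eq:Hnorm} and the boundedness of $\Gamma(\cL f)$, $\cL f$ and $\Gamma(f)$, we conclude that $\|z\|_\cF^2\lesssim\|z\|_\cF\|g\|_D$.
\end{proof}

\section{Proof of the Main Results}

We first prove the asymptotic orthogonality announced in the introduction. Next we turn it into a uniform continuity property of the semigroup, from which Theorem \ref{thm:main} and its corollary follow. The last subsection contains the construction for Theorem \ref{thm:example}.

\subsection{Leibniz Defects and High Frequencies}\label{sec:orth}

Let $\cM\subset\cH$ be the closed linear span of all $a\sR(f,f)$ with $a\in\cB$ and $f\in\cA_0$. It is invariant under $\cB$. The following proposition is the step which fails for diffusions.

\begin{prop}\label{prop:orth}
Let $Z_n=\sum_ja_{n,j}\sH g_{n,j}$ be finite sums with $a_{n,j}\in\cF_b$ and $g_{n,j}\in\cA$ such that
\[
\sup_n\Big\|\sum_ja_{n,j}^2\Big\|_\infty<\infty,\qquad\sup_n\sum_j\|g_{n,j}\|_D^2<\infty,\qquad\lim_{n\to\infty}\sum_j\|g_{n,j}\|_2^2=0 .
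\]
Then $\langle X,Z_n\rangle\to0$ for every $X\in\cM$.
\end{prop}

\begin{proof}
The sequence $(Z_n)$ is bounded by \eqref{eq:Hnorm} and \eqref{eq:CS}, and a fixed factor $a\in\cB$ can be absorbed into the $a_{n,j}$. So we may assume $X=\sR(f,f)$ with $f\in\cA_0$. Note that $\sum_j\|g_{n,j}\|_\cF^2\to0$. We sum the three terms of Lemma \ref{lem:identity} over $j$. By \eqref{eq:CS} and Lemma \ref{lem:bounds}(b),
\[
\Big|\sum_j\langle a_{n,j}\sH f,\sR(f,g_{n,j})\rangle\Big|^2\lesssim\sum_j\|g_{n,j}\|_\cF\|g_{n,j}\|_D\to0 .
\]
By the Cauchy-Schwarz inequality,
\[
\Big|\sum_j\int a_{n,j}\Gamma(\Gamma(f),g_{n,j})\Big|^2\lesssim\cE(\Gamma(f))\sum_j\cE(g_{n,j})\to0 .
\]
For the last term put $z_{n,j}=\Gamma(f,g_{n,j})$, $\zeta_n=(\sum_jz_{n,j}^2)^{1/2}$ and $\omega_n=(\sum_j(\delta z_{n,j})^2)^{1/2}$. Then
\begin{equation}\label{eq:last}
\Big|\sum_j\int a_{n,j}\Gamma(f,z_{n,j})\Big|\lesssim\iint|\delta f|\,\omega_n\diff J .
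\end{equation}
By Lemma \ref{lem:bounds}(c), $(\omega_n)$ is bounded in $L^2(J)$ and $\zeta_n\to0$ in $L^2(\mu)$. Since $\omega_n(x,y)\le\zeta_n(x)+\zeta_n(y)$, every subsequence of $(\omega_n)$ has a further subsequence which tends to zero $J$-a.e. Hence $\omega_n\to0$ weakly in $L^2(J)$. As $\delta f\in L^2(J)$, the right-hand side of \eqref{eq:last} tends to zero.
\end{proof}

\subsection{Uniform Continuity of the Semigroup on Bounded Functions}\label{sec:unif}

For $j\ge0$ let $t_j=2^{-j}$, and put $S_t=P_tM_t$ and $\Pi_j=S_{t_j}-S_{2t_j}$. Then $\Pi_j=\eta(-t_j\cL)$, where
\[
0<\eta(\lambda)=\int_1^2\big(e^{-r\lambda}-e^{-2r\lambda}\big)\diff r\le2\lambda e^{-\lambda},\qquad\sum_j\eta(t_j\lambda)\le1\qquad(\lambda>0).
\]
Let $w$ be measurable with $|w|\le\one_B$, and let $0\le n\le m$. We set
\[
u_j=\Pi_jw,\qquad G=\Big(\sum_{j=n}^mu_j^2\Big)^{1/2},\qquad U=\sum_{j=n}^mt_ju_j^2 .
\]
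In this subsection, constants depend only on $K$, $N_0$ and $\mu(B)$. Lemma \ref{lem:gradient} and the formula $\cL S_tw=(P_{2t}w-P_tw)/t$ show that
\begin{equation}\label{eq:sup}
u_j\in\cA_0,\qquad|u_j|+t_j|\cL u_j|+t_j\Gamma(u_j)\lesssim1 .
\end{equation}
By the spectral theorem,
\begin{equation}\label{eq:ej}
\sum_je_j^2\lesssim1,\qquad\text{where}\quad e_j^2=\|u_j\|_2^2+t_j\cE(u_j)+t_j^2\|\cL u_j\|_2^2+t_j^3\cE(\cL u_j).
\end{equation}

\begin{lemma}\label{lem:LP}
We have $\|U\|_2\lesssim t_n$ and $\|\cL U\|_2+\|G\|_2+\|G\|_4\lesssim1$. Moreover, $\|\one_{E\setminus B}G\|_2\to0$ as $n\to\infty$, uniformly in $w$ and $m$.
\end{lemma}

\begin{proof}
The bounds on $\|U\|_2$ and $\|G\|_2$ are immediate from \eqref{eq:sup} and \eqref{eq:ej}. Let $U_j=t_ju_j^2$, so that $\cL U_j=2t_j(u_j\cL u_j+\Gamma(u_j))$. From \eqref{eq:prod}, \eqref{eq:EGamma} and \eqref{eq:sup} we obtain $\cE(U_j)\lesssim t_je_j^2$ and $\cE(\cL U_j)\lesssim t_j^{-1}e_j^2$. For $i\le j$ it follows that
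\[
\Big|\int\cL U_i\,\cL U_j\Big|=|\cE(\cL U_i,U_j)|\lesssim2^{-(j-i)/2}e_ie_j .
\]
Summation gives $\|\cL U\|_2\lesssim1$.

For $v\in\cB$ we have the commutator estimate
\[
\|vP_tw-P_t(vw)\|_2^2\le\iint(\delta v)^2\,p_t(x,\diff y)\mu(\diff x)\le2t\,\cE(v).
\]
Thus $\|vu_j-\Pi_j(vw)\|_2^2\lesssim t_j\cE(v)$, and for every $i\ge0$
\begin{equation}\label{eq:comm}
\sum_{j\ge i}\|vu_j\|_2^2\lesssim\|vw\|_2^2+t_i\cE(v).
\end{equation}
The choice $v=u_i$ yields
\[
\|G\|_4^4\le2\sum_i\sum_{j\ge i}\|u_iu_j\|_2^2\lesssim\sum_ie_i^2\lesssim1.
\]
Finally, let $\chi=P_s\one_B$. Using \eqref{eq:comm} with $v=1-\chi$ and $i=n$ we find
\[
\|\one_{E\setminus B}G\|_2\le\|(1-\chi)G\|_2+\|\chi-\one_B\|_4\|G\|_4\lesssim\|\chi-\one_B\|_2+\big(t_n\cE(\chi)\big)^{1/2}+\|\chi-\one_B\|_4 .
\]
Let first $n\to\infty$ and then $s\to0$.
\end{proof}

\begin{prop}\label{prop:uniform}
We have $\displaystyle\lim_{t\to0}\ \sup_{|w|\le\one_B}\int w\,(w-P_tw)=0$.
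\end{prop}

\begin{proof}
By \eqref{eq:trace} and the Riesz representation theorem there is $A\in\cM$ with
\begin{equation}\label{eq:A}
\langle A,X\rangle=\int_B\tr X\qquad\text{for all }X\in\cM .
\end{equation}
For $a\in\cB$, the choice $X=a^2A$ gives $\|aA\|^2=\int_Ba\tr(aA)$, and therefore
\begin{equation}\label{eq:aA}
\|aA\|\le\sqrt{N_0}\,\|a\|_{L^2(B)} .
\end{equation}

Take arbitrary sequences $|w_n|\le\one_B$ and $m_n\ge n$. Let $u_{n,j}$, $G_n$ and $U^{(n)}$ be the functions $u_j$, $G$ and $U$ built from $(w_n,n,m_n)$. All sums over $j$ below run from $n$ to $m_n$. We claim that
\begin{equation}\label{eq:claim}
\int V_n\to0,\qquad\text{where}\quad V_n=\sum_jt_ju_{n,j}\cL u_{n,j}.
\end{equation}
By \eqref{eq:ej} we have $|V_n|\le G_nF_n$ with $\|F_n\|_2\lesssim1$. So $\int_{E\setminus B}|V_n|\to0$ by Lemma \ref{lem:LP}, and it remains to treat the integral over $B$.

Fix $\varepsilon>0$ and let $\theta_n=(1+\varepsilon^2G_n^2)^{-1}\in\cB$. Then $0\le1-\theta_n\le\varepsilon G_n$ and $\theta_nG_n\le1/\varepsilon$. By \eqref{eq:ej}, Proposition \ref{prop:orth} applies to
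\[
Z_n=\sum_j\theta_nu_{n,j}\,\sH(t_ju_{n,j}),
\]
so $\langle A,Z_n\rangle\to0$. The vector $\theta_n\sH U^{(n)}-2Z_n=\sum_jt_j\theta_n\sR(u_{n,j},u_{n,j})$ belongs to $\cM$. Inserting it into \eqref{eq:A} we get
\begin{equation}\label{eq:balance}
2\int_B\theta_nV_n=\int_B\theta_n\cL U^{(n)}-\langle\theta_nA,\sH U^{(n)}\rangle+2\langle A,Z_n\rangle .
\end{equation}
Replacing the three displayed factors $\theta_n$ by $1$ causes an error of order $\varepsilon$. Indeed, by Lemma \ref{lem:LP}, \eqref{eq:Hnorm} and \eqref{eq:aA},
\begin{gather*}
\int(1-\theta_n)|V_n|\le\varepsilon\|G_n\|_4^2\|F_n\|_2\lesssim\varepsilon,\\
\int(1-\theta_n)|\cL U^{(n)}|+\|(1-\theta_n)A\|\,\|\sH U^{(n)}\|\lesssim\varepsilon\|G_n\|_2\lesssim\varepsilon .
\end{gather*}
Lemma \ref{lem:LP} also shows that $U^{(n)}\to0$ weakly in $D(\cL)$. Hence $\int_B\cL U^{(n)}\to0$ and, by \eqref{eq:Hnorm}, $\langle A,\sH U^{(n)}\rangle\to0$. Now \eqref{eq:balance} gives $\limsup_n|\int_BV_n|\lesssim\varepsilon$, which proves \eqref{eq:claim}.

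Since $-\int V_n=\sum_jt_j\cE(u_{n,j})$ and the sequences $(w_n)$, $(m_n)$ were arbitrary, we have shown that
\[
\sigma_n:=\sup_{|w|\le\one_B}\sum_{j=n}^\infty t_j\cE(\Pi_jw)\to0 .
\]
If $\lambda\ge2^n$, then $t_j\lambda\in[1,2]$ for some $j\ge n$. So $\sum_{j=n}^\infty t_j\lambda\,\eta(t_j\lambda)^2\ge c$ with an absolute constant $c>0$. If $\lambda<2^n$, then $1-e^{-t\lambda}\le2^nt$. The spectral theorem thus yields
\[
\int w(w-P_tw)\le2^nt\,\mu(B)+\sigma_n/c
\]
for all $n$, and the assertion follows.
\end{proof}

\subsection{Failure of \texorpdfstring{$CD(\kappa,N)$}{CD(kappa,N)} for Singular Kernels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By exhaustion it suffices to consider a set $B$ of finite measure on which $N$ is bounded. Choose a refining sequence of finite Borel partitions $\mathcal P_m$ of $B$ which separates points. If $C_m(x)\in\mathcal P_m$ denotes the cell containing $x$, then $C_m(x)\downarrow\{x\}$.

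(i) Let $w=\sum_{C\in\mathcal P_m}\pm\one_C$. The average of $\int w(w-P_tw)$ over all choices of signs equals
\[
\int_B\big(1-p_t(x,C_m(x))\big)\,\mu(\diff x).
\]
Let $m\to\infty$ and apply Proposition \ref{prop:uniform}.

(ii) By the spectral theorem $2\cE(P_t\one_C)\le\mu(C)/t$. We sum over $C\in\mathcal P_m$, keep only the term $C=C_m(x)$ under the integral, and use Fatou's lemma. This gives
\begin{equation}\label{eq:fatou}
\iint_{B\times E}\big(p_t(x,\{x\})-p_t(y,\{x\})\big)^2J(\diff x,\diff y)\le\frac{\mu(B)}t .
\end{equation}
Let
\[
B_t=\{x\in B:p_t(x,\{x\})\ge\tfrac34\},\qquad S=\{(x,y)\in B\times E:p_t(y,\{x\})>\tfrac12\}.
\]
By \eqref{eq:fatou}, $J((B_t\times E)\setminus S)\le16\mu(B)/t$. For each $y$ there is at most one $x$ with $(x,y)\in S$, and there is none unless $p_t(y,B)>\frac12$. With $k_*=\sup_{x,y}k(x,\{y\})$, the symmetry of $J$ therefore gives
\[
J(S)\le k_*\,\mu\big(\{P_t\one_B>\tfrac12\}\big)\le2k_*\mu(B).
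\]
Hence $\int_{B_t}k(x,E)\mu(\diff x)<\infty$ for every $t>0$. By (i), $\mu(B\setminus B_t)\to0$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) The measures $k(x,\cdot)$ have no atoms, so Theorem \ref{thm:main}(ii) applies.

(b) We have $\lambda^{\beta/2}=c_\beta\int_0^\infty(1-e^{-s\lambda})s^{-1-\beta/2}\diff s$ and $q_s(x,E)=1$. Hence $-(-\mathcal G)^{\beta/2}$ is a pure jump generator with $k=c_\beta\int_0^\infty q_s\,s^{-1-\beta/2}\diff s$. By Bochner's subordination formula, $p_t$ is an average of the kernels $q_s$ over $s\in(0,\infty)$. Thus $p_t(x,\{x\})=0$, and Theorem \ref{thm:main}(i) applies.

(c) Suppose that $\nu$ has finite mass $q$. Then
\[
\Gamma_2(u)(x)=\frac14\iint\big(u(x+h+h')-u(x+h)-u(x+h')+u(x)\big)^2\nu(\diff h)\nu(\diff h')\ge0,
\]
and $(\cL u)^2\le2q\,\Gamma(u)$. So $CD(-q,2)$ holds, as is well known in the discrete setting \cite{LY10,SWZ19}.

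Conversely, assume \eqref{eq:BE} on $\mathcal C_c^\infty(\R^d)$. The operator $-\cL$ is the Fourier multiplier with symbol
\[
\Psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(\diff h)\lesssim1+|\xi|^2.
\]
Hence $\mathcal C_c^\infty(\R^d)$ is a core of $(-\cL)^{3/2}$, and $\Gamma(u)=\frac12\cL(u^2)-u\cL u\in H^2(\R^d)\subset D(\cL)$ on this core. So \eqref{eq:weak} holds. Since $p_t(x,\{x\})$ does not depend on $x$, Theorem \ref{thm:main}(i) gives $p_t(0,\{0\})\ge\frac34$ for some $t>0$. The Fourier transform $e^{-t\Psi}$ of $p_t(0,\cdot)$ is then at least $\frac12$, so $\Psi$ is bounded. Averaging $\Psi$ against Gaussians gives
\[
\int(1-e^{-s|h|^2})\,\nu(\diff h)\le\sup\Psi\qquad\text{for all }s>0.
\]
Letting $s\to\infty$ shows that $\nu$ is finite.
\end{proof}

In the next two remarks $\cL=-(-\Delta)^{\beta/2}$ on $\R^d$, and $\Gamma$, $\Gamma_2$ refer to this operator.

\begin{remark}\label{rem:balls}
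By Corollary \ref{cor:main}(c) and continuity, for all $\kappa$ and finite $N$ some $u\in\mathcal C_c^\infty(\R^d)$ violates \eqref{eq:BE} on a small ball. For $\kappa\ge0$, rescaling a counterexample to $CD(0,N)$ gives balls of any radius $R$, as in \cite{SWZ20}. The main theorem of \cite{SWZ20} is stated for arbitrary $R$ also when $\kappa<0$, but in that case the restriction $|\kappa|NR^\beta\le C(d,\beta)$ is necessary.

To see this, rescale to $R=1$. Since $\Gamma_2\ge0$, a counterexample satisfies $(\cL u)^2>|\kappa|N\Gamma(u)>0$ on the closed unit ball, so $\cL u$ has a fixed sign there. Let $x_0$ minimise $\Gamma(u)$ on this ball, and fix a smooth probability density $\varphi$ supported in it. As $\int\cL\varphi=0$ and $|\cL\varphi(y)|\lesssim(1+|y|)^{-d-\beta}$, the Cauchy-Schwarz inequality gives
\[
\sqrt{|\kappa|N\,\Gamma(u)(x_0)}\le\Big|\int\varphi\,\cL u\Big|=\Big|\int\big(u-u(x_0)\big)\cL\varphi\Big|\lesssim\sqrt{\Gamma(u)(x_0)} .
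\]
This does not affect the failure of $CD(\kappa,N)$ established in \cite{SWZ20}.
\end{remark}

\begin{remark}
The absence of a diffusion part is essential, even if the jump kernel is singular. The iterated carr\'e du champ of $\Delta+\cL$ is $|\nabla^2u|^2+2\sum_i\Gamma(\partial_iu)+\Gamma_2(u)$. The jumps with $|h|>1$ contribute at most $C\,\Gamma(u)(x)^{1/2}$ to $|\cL u(x)|$. By Taylor's formula, those with $|h|\le1$ contribute at most
\[
C\int_{|h|\le1}\frac{|\nabla u(x+h)-\nabla u(x)|}{|h|^{d+\beta-1}}\diff h\lesssim\Big(\sum_i\Gamma(\partial_iu)(x)\Big)^{1/2}.
\]
Hence $\Delta+\cL$ satisfies $CD(-1,N)$ with a finite $N$.
\end{remark}

\subsection{Infinite Jump Rates in Finite Dimension}

We build the chain of Theorem \ref{thm:example} by adding one coordinate at a time. The new coordinate jumps from $0$ to $1$ at rate one and returns very quickly. While it equals $1$, the old coordinates are slowed down slightly. This creates enough curvature to absorb their contribution to the dimension.

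\begin{lemma}\label{lem:step}
Let $\cL$ be a Markov generator on a finite set $Y$ which satisfies \eqref{eq:BE} with constants $\kappa>0$ and $N\in(4,\infty)$. For $r>1$ and $F=(f_0,f_1)$ on $Y\times\{0,1\}$ define
\[
\cL'F(\cdot,0)=\cL f_0+(f_1-f_0),\qquad\cL'F(\cdot,1)=\Big(1-\frac1r\Big)\cL f_1+r^2(f_0-f_1).
\]
If $0<\kappa'<\kappa$ and $N<N'<\infty$, then $\cL'$ satisfies $CD(\kappa',N')$ for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Fix one of the two layers. Let $f$ be the restriction of $F$ to it, $\alpha$ the factor in front of $\cL$, and $p$ the rate of leaving it. Let $h$, $\bar\alpha$, $\bar p$ be the same objects for the other layer, and put $g=h-f$. On the fixed layer, $\cL'F=\alpha\cL f+pg$ and $\Gamma'(F)=\alpha\Gamma(f)+\frac p2g^2$. Consequently,
\begin{align*}
\tfrac12\cL'\Gamma'(F)&=\tfrac{\alpha^2}2\cL\Gamma(f)+\tfrac{\alpha p}2\big(g\cL g+\Gamma(g)\big)+\tfrac p2\big(\bar\alpha\Gamma(h)-\alpha\Gamma(f)+\tfrac{\bar p-p}2g^2\big),\\
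\Gamma'(F,\cL'F)&=\alpha^2\Gamma(f,\cL f)+\alpha p\,\Gamma(f,g)+\tfrac p2g\big(\bar\alpha\cL h-\alpha\cL f-(p+\bar p)g\big).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{eq:warp}
\Gamma_2'(F)=\alpha^2\Gamma_2(f)+\alpha p\,\Gamma(g)+\frac{p(\bar\alpha-\alpha)}2\big(\Gamma(h)-g\cL h\big)+\frac{p(p+3\bar p)}4\,g^2 .
\end{equation}
Let $q$ be the maximal total jump rate of $\cL$, so that $(\cL u)^2\le2q\,\Gamma(u)$ for all $u$. We will use
\[
|g\cL h|\le\tfrac12\Gamma(h)+qg^2,\qquad\tfrac12\Gamma(f)-\Gamma(g)\le\Gamma(h)\le2\Gamma(f)+2\Gamma(g),\qquad\frac{(s+t)^2}{N'}\le\frac{s^2}N+\frac{t^2}{N'-N}.
\]

On layer $0$ we have $p(\bar\alpha-\alpha)=-1/r$. For large $r$, \eqref{eq:warp} and the inequalities above give
\begin{align*}
\Gamma_2'(F)&\ge\Big(\kappa-\frac2r\Big)\Gamma(f)+\frac{(\cL f)^2}N+\frac{r^2}2g^2,\\
\kappa'\Gamma'(F)+\frac{(\cL'F)^2}{N'}&\le\kappa'\Gamma(f)+\frac{(\cL f)^2}N+\Big(\frac{\kappa'}2+\frac1{N'-N}\Big)g^2 .
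\end{align*}
On layer $1$ we have $p(\bar\alpha-\alpha)=r$. Using only $\Gamma_2(f)\ge0$, we find for large $r$
\begin{align*}
\Gamma_2'(F)&\ge\frac r8\,\Gamma(f)+\frac{r^4}4g^2,\\
\kappa'\Gamma'(F)+\frac{(\cL'F)^2}{N'}&\le\Big(\kappa'+\frac{2q}{N'-N}\Big)\Gamma(f)+\Big(\frac{\kappa'r^2}2+\frac{r^4}N\Big)g^2 .
\end{align*}
Since $\kappa'<\kappa$ and $N>4$, the claim follows on both layers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We may assume $\kappa>0$ and $N<\infty$. Choose strictly monotone sequences $\kappa_n\downarrow\kappa$ and $4<N_n\uparrow N$. We start with the zero operator on one point and apply Lemma \ref{lem:step} repeatedly, with parameters $r_n\ge2^n$. This yields generators $\cL_n$ on $E_n=\{0,1\}^n$ which satisfy $CD(\kappa_n,N_n)$, and hence $CD(\kappa,N)$.

Let $E$ be the set of $\{0,1\}$-sequences with finitely many ones, and embed $E_n$ in $E$ by appending zeros. Write $x^i$ for $x$ with the $i$-th coordinate flipped. Define
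\[
\mu(\{x\})=c\prod_ir_i^{-2x_i},\qquad k(x,\{x^i\})=r_i^{2x_i}\prod_{j>i}\Big(1-\frac1{r_j}\Big)^{x_j},
\]
and let all other rates vanish. As $\sum r_i^{-2}<\infty$, we can choose $c$ so that $\mu(E)=1$. The product $\mu(\{x\})k(x,\{x^i\})$ does not depend on $x_i$, so $J$ is symmetric. Moreover $k(x,\{x^i\})=1$ for all large $i$, so $k(x,E)=\infty$.

We take $\cF=\{u\in L^2:\cE(u)<\infty\}$. This domain is dense, since it contains all functions of finitely many coordinates, and the form is closed by Fatou's lemma. It remains to prove \eqref{eq:weak} for its generator $\cL$.

The restriction of $k$ to $E_n\times E_n$ is the kernel of $\cL_n$. We regard $\cL_n$ as a bounded generator on $L^2(E,\mu)$ with no jumps outside $E_n$. Its forms $\cE_n$ increase to $\cE$. By the monotone convergence theorem for closed forms \cite{Sim78}, the resolvents of $\cL_n$ converge strongly to those of $\cL$.

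By density it suffices to consider $u=(1-\cL)^{-2}g$ with $g\in L^2$. Put $u_n=(1-\cL_n)^{-2}g$. Then $\cL_n^iu_n\to\cL^iu$ in $L^2$, and so pointwise, for $i=0,1,2$. In particular $\cE_n(u_n)\to\cE(u)$ and $\cE_n(\cL_nu_n)\to\cE(\cL u)$. Pointwise convergence and convergence of the norms imply
\[
\one_{E_n\times E_n}\delta u_n\to\delta u,\qquad \one_{E_n\times E_n}\delta\cL_nu_n\to\delta\cL u\qquad\text{in }L^2(J).
\]
Therefore the carr\'e du champ operators $\Gamma^{(n)}$ of $\cL_n$ satisfy $\Gamma^{(n)}(u_n)\to\Gamma(u)$ and $\Gamma^{(n)}(u_n,\cL_nu_n)\to\Gamma(u,\cL u)$ in $L^1$.

Let $\varphi$ be admissible for $\cL$, let $\lambda>0$, and put $\varphi_n=\lambda(\lambda-\cL_n)^{-1}\varphi\ge0$. Then $\varphi_n$ and $\cL_n\varphi_n=\lambda(\varphi_n-\varphi)$ converge boundedly and pointwise to $\varphi^\lambda=\lambda(\lambda-\cL)^{-1}\varphi$ and $\cL\varphi^\lambda$. So \eqref{eq:weak} for $(\cL_n,u_n,\varphi_n)$ gives \eqref{eq:weak} for $(\cL,u,\varphi^\lambda)$. Finally, $\varphi^\lambda\to\varphi$ and $\cL\varphi^\lambda=\lambda(\lambda-\cL)^{-1}\cL\varphi\to\cL\varphi$ boundedly and pointwise as $\lambda\to\infty$.
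\end{proof}

\end{document}
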